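\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\frakd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}{\operatorname{N}}
\newcommand{\cro}{\operatorname{cr}}
\newcommand{\Sl}{\operatorname{SL}}
\newcommand{\PSl}{\operatorname{PSL}}
\newcommand{\Spin}{\operatorname{Spin}}

\begin{document}

\title[Coverings branched along special divisors]{On coverings branched along special divisors}
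\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a Hilbert modular surface or, more generally, an orthogonal Shimura variety of dimension $n\geq 2$ attached to a quadratic space over a totally real field of degree $d$. Borcherds products \cite{Bo} provide modular functions on $X$ whose zeros and poles lie on special divisors. For Hilbert modular surfaces of prime discriminant they were made explicit by Bruinier and Bundschuh \cite{BB}, and by \cite{Br} there are no other such functions. The obstructions to their existence lie in a finite dimensional space of cusp forms (\cite{BB} Theorem 6). Hence every infinite set of Hirzebruch--Zagier divisors supports infinitely many independent Borcherds products. Extracting roots, one obtains infinitely many cyclic coverings of each degree greater than one which are branched only along these divisors.

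It is natural to ask for the non-abelian counterpart of this theory. Non-abelian coverings branched along special divisors do exist. Some arise from Gundlach's product for $\Q(\sqrt5)$, which is essentially the discriminant of a family of sextics. On a modular curve they abound, since the branch points of a covering can be placed at CM points at will.

In this note we show that the situation is different for $n\geq 2$. Although infinitely many divisors are allowed to ramify, a finiteness theorem of Hermite's type holds up to abelian extensions. We consider Galois coverings of degree at most $r$ in the following two cases.
\begin{enumerate}
\item We have $nd\geq C\log r$, where $C$ is an absolute constant, and ramification is allowed along \emph{all} special divisors (Theorem \ref{all}).
\item The variety $X$ is a Hilbert modular surface, $r$ is arbitrary, and ramification is allowed along all non-compact Hirzebruch--Zagier curves, that is, all embedded modular curves (Theorem \ref{hilbert}). One may also allow all curves of prime discriminant.
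\end{enumerate}
In both cases we prove that there is a finite list of coverings of $X$ such that every covering in question is an abelian covering of a member of the list. In particular a non-abelian simple group occurs only finitely often. We deduce a theorem of Shafarevich's type: the elliptic curves over $\C(X)$ with good reduction outside these infinite sets of divisors have only finitely many non-constant $j$-invariants (Corollary \ref{finite}). We are not able to allow all compact curves in case (2), and the finite lists are not effective.

The closest earlier results are the theorem of Fulton and Deligne on complements of nodal plane curves \cite{Fu,De} and its generalization by Nori \cite{No}. They need curves which have only nodes and whose normal bundles are positive. Special divisors have negative normal bundles and points of arbitrarily high multiplicity. Their complements have mainly been studied when the components are disjoint or meet orthogonally (see \cite{To,ACT}).

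As in the nodal case, we use that inertia groups commute where their divisors cross. To force crossings we apply the Hodge index theorem on the covering, a device used by Kulikov for Chisini's conjecture \cite{Ku}. Positivity comes from the equidistribution of special divisors, which was brought to bear on self-intersection numbers by M\"oller and Toledo \cite{MT} and by Koziarz and Maubon \cite{KM}. It then remains to show that few crossings lie on a third branch. In case (1) we use that among three lines in a plane two make an angle of at most $\pi/3$, in the spirit of the fractional Sylvester--Gallai theorem \cite{BDWY}. In case (2) we count with Siegel's formula.

\section{Special divisors}\label{sec2}

Let $F$ be a totally real field with real embeddings $\sigma_1,\dots,\sigma_d$. Let $(V,Q)$ be a quadratic space over $F$ which has signature $(n,2)$ at $\sigma_1$ and is positive definite at the other places. We assume that $n\geq 2$, and for $n=2$ that the discriminant of $V$ is not a square. We write $\D$ for the hermitian domain of negative planes in $V_{\sigma_1}$, and $X=\Gamma\backslash\D$ for its quotient by a congruence subgroup $\Gamma$ of $\Spin(V)(F)$. {\it Up to and including Proposition \ref{key} we assume that $\Gamma$ is neat.} Implied constants may depend on $X$.

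A vector $\lambda\in V$ of totally positive norm defines the divisor $H_\lambda\subset\D$ of planes orthogonal to $\lambda$. Its image in $X$ is called a \emph{special prime divisor}. By a \emph{special divisor} $Z$ we mean a finite union of these, without multiplicities. Let $\omega$ be the multiple of the Chern form of the Hodge bundle with $\int_X\omega^n=1$, and put
\[
D_Z=\int_Z\omega^{n-1}.
\]

Let $\Sigma$ be the product over all real places of the quadrics $Q=1$. For a special divisor $Z$ let $\mu_Z$ be the measure on $\Sigma$ which gives mass $1/(2D_Z)$ to each of the points $\lambda/\sqrt{Q(\lambda)}$ for which $H_\lambda$ lies over $Z$. Let $\mu$ be the invariant measure on $\Sigma$ with $\int[H_\lambda]\,d\mu=\omega$. We shall use the following equidistribution theorem:
\begin{equation}\label{equi}
\text{$\mu_Z\to\mu$ vaguely as $Z$ runs through the special prime divisors.}
\end{equation}
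It follows from the theorem of Mozes and Shah \cite{MS} and the non-divergence theorem of Dani and Margulis (see \cite{CU,EO}). These apply because the stabilizer of $\lambda$ is a maximal connected $\Q$-subgroup of $\operatorname{Res}_{F/\Q}\Spin(V)$ which is $\Q$-simple and non-compact. By (\ref{equi}) there are only finitely many special divisors with $D_Z$ below a given bound. Consequently $\mu_Z\to\mu$ holds for every sequence of special divisors with $D_Z\to\infty$.

The branches of a special divisor at a point are smooth and pairwise transversal. A \emph{crossing} of $Z$ and $Z'$ is a triple $(x,b,b')$ consisting of a point $x\in X$, a branch $b$ of $Z$ at $x$, and a branch $b'\neq b$ of $Z'$ at $x$. The crossings form a complex manifold of dimension $n-2$. We measure its subsets by $\omega^{n-2}$ and denote its total volume by $\cro(Z,Z')$.

If $b$ and $b'$ are defined by $\lambda$ and $\lambda'$, then these vectors span a totally positive definite plane. Let $\vartheta_j\in[0,\pi/2]$ be the angle between the lines $\R\lambda$ and $\R\lambda'$ at $\sigma_j$. We call $b$ and $b'$ \emph{close} if $\vartheta_1+\dots+\vartheta_d\leq d\pi/3$.

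\bigskip

All intersection numbers will be computed on a surface. Given finitely many special divisors, we choose a smooth projective surface $S$ with boundary $\partial S=S\setminus X$ as follows. For $n\geq 3$ we intersect $n-2$ general hyperplane sections in a fixed embedding of the Baily--Borel compactification by modular forms, and pull back to a smooth toroidal compactification. For $n=2$ we take $X$ itself if it is compact. Otherwise the branches at a cusp are translates of one-dimensional subtori, and we take a smooth toroidal compactification whose fans contain the corresponding rays. Then the following holds.
\begin{enumerate}
\item[(a)] The given divisors cut out curves on $S$ with smooth, pairwise transversal branches. The branches through a singular point correspond to lines in one totally positive definite plane of $V$.
\item[(b)] At most one branch passes through a point of $\partial S$. It meets $\partial S$ transversally in a smooth point.
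\item[(c)] The class $K_S+\partial S$ is a multiple of $\omega$, with a factor depending only on $X$.
\end{enumerate}
For (b) note that $\partial S$ is empty if $n\geq 4$. If $n=3$, it consists of elliptic curves lying over general points of the one-dimensional cusps, and the special divisors meet these in torsion points. For (c), and for the fact that volumes are intersection numbers, see \cite{Mu2}.

We multiply the intersection form of $S$ by the constant $\kappa$ for which $\omega\cdot\omega=1$. Then $Z\cdot\omega=D_Z$. The volume of a component of the manifold of crossings is $\kappa$ times the number of its points on $S$.

If $C$ is the normalization of one of our curves and $\partial C$ its boundary, then the normal bundle of $C$ has degree $\deg(K_C+\partial C)-\deg(K_S+\partial S)|_C$. The first term is positive, since $C\setminus\partial C$ is hyperbolic. Hence (c) gives
\begin{equation}\label{adj}
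Z\cdot Z'\geq\cro(Z,Z')-O\big(\min(D_Z,D_{Z'})\big).
\end{equation}
By the Hodge index theorem, $\langle v,v'\rangle=-v\cdot v'$ is a positive semi-definite form on $\omega^\perp$. For classes $u=\omega+v$ and $u'=\omega+v'$ with $v,v'\in\omega^\perp$ we have
\begin{equation}\label{hodge}
u\cdot u'=1-\langle v,v'\rangle.
\end{equation}

\begin{lem}\label{angles}
We always have $\cro(Z,Z')\ll D_ZD_{Z'}$. There is an absolute constant $c>0$ such that, as $D_Z$ and $D_{Z'}$ tend to infinity, the close crossings of $Z$ and $Z'$ have volume at most $(e^{-cnd}+o(1))D_ZD_{Z'}$.
\end{lem}

\begin{proof}
Write $Z/D_Z=\omega+v_Z$. By (\ref{adj}) and (\ref{hodge}) the norm $\|v_Z\|$ is bounded. The same two formulas then give the first assertion.

For $x\in\D$ let $\Sigma_x\cong S^{n-1}\times(S^{n+1})^{d-1}$ be the set of $\lambda\in\Sigma$ with $x\in H_\lambda$, and let $d\lambda$ be its invariant probability measure. Two complex hyperplanes at angle $\vartheta_1$ have Jacobian $\sin^2\vartheta_1$. So if we integrate the measure $\omega^{n-2}$ on $H_\lambda\cap H_{\lambda'}$ against $\mu\times\mu$, we obtain the measure
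\begin{equation}\label{kin}
\nu=\frac{n}{n-1}\,\sin^2\vartheta_1\;d\lambda\,d\lambda'\,\omega^n
\end{equation}
on triples $(x,\lambda,\lambda')$ with $\lambda,\lambda'\in\Sigma_x$. Over $X$ it has total mass $\int_X\omega^n=1$. By (\ref{equi}), the crossings in an open set $U$ of such triples have volume at least $(\nu(U)-o(1))D_ZD_{Z'}$.

In particular $\cro(Z,Z)\geq(1-o(1))D_Z^2$. Thus $\|v_Z\|\to0$, and likewise $\|v_{Z'}\|\to 0$. It follows that $\cro(Z,Z')\leq(1+o(1))D_ZD_{Z'}$. The triples which are not close form an open set. It therefore suffices to show that the close triples have $\nu$-measure at most $e^{-cnd}$.

With respect to $\nu$ the angles $\vartheta_1,\dots,\vartheta_d$ are independent, and each has density proportional to $\sin^n\vartheta$ on $[0,\pi/2]$. By Markov's inequality the measure in question is at most $E_n(s)^d$ for every $s\geq0$, where $E_n(s)$ is the mean of $e^{s(\pi/3-\vartheta)}$. The mean of $\vartheta$ increases with $n$, and for $n=2$ it equals $\pi/4+1/\pi>\pi/3$. Hence for each $n$ we have $E_n(s)<1$ for small $s>0$. Moreover, the inequality $\sin(\pi/2-y)\leq e^{-y^2/2}$ shows that $E_n(n/4)$ is at most an absolute constant times $\sqrt n\,e^{n(1/32-\pi/24)}$. These two estimates together give the assertion.
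\end{proof}

For special divisors $Z$ and $B$ let $\tau(Z,B)$ be the volume of the set of crossings $(x,b,b')$ of $Z$ and $B$ for which $x$ lies on a branch of $B$ different from $b$ and $b'$.

\begin{prop}\label{triple}
Let $r\geq1$. If $D_B\to\infty$ and $D_B\leq rD_Z$, then
\[
\tau(Z,B)\leq\big(12re^{-cnd}+o(1)\big)D_ZD_B.
\]
\end{prop}

\begin{proof}
The three angles between three lines in a Euclidean plane add up to at most $\pi$. By (a), among any three branches through a point $x\in S$ two are therefore close. A graph on $k$ vertices without triangles has at most $k^2/4$ edges. So among $k\geq3$ branches there are at least $k(k-1)-2\lfloor k^2/4\rfloor\geq k^2/5$ ordered close pairs.

Suppose that $l$ branches of $Z$ and $k\geq2$ branches of $B$ pass through $x$. Let $s_{ZZ}$, $s_{ZB}$, $s_{BB}$ be the numbers of close crossings at $x$ of the indicated divisors. Let $\tau_x\leq lk$ be the number of crossings at $x$ counted by $\tau(Z,B)$. We claim that
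\[
\tau_x\leq5\sqrt{s_{ZZ}s_{BB}}+5s_{BB}+2s_{ZB}.
\]
If $k=2$ and the two branches of $B$ are not close, then every other branch is close to one of them, and $\tau_x\leq2s_{ZB}$. In all other cases $k^2\leq5s_{BB}$. Then $lk$ is bounded by the first term if $l\geq3$, and by the second if $l\leq2$. This proves the claim. We now sum over $x$ and apply the Cauchy--Schwarz inequality and Lemma \ref{angles}.
\end{proof}

Put $\eta_r=10^{-5}r^{-17}$. We call a set $\calZ$ of special prime divisors \emph{$r$-sparse} if
\begin{equation}\label{sparse}
\tau(Z,B)\leq\eta_rD_ZD_B
\end{equation}
holds for all finite unions $Z$, $B$ of members of $\calZ$ with $D_B\leq rD_Z$ and $D_B$ sufficiently large.

\section{Branched coverings}

By a \emph{covering} $\pi:Y\to X$ we mean the normalization of $X$ in a finite Galois extension of $\C(X)$. We denote its group by $G$ and assume that $|G|\leq r$. From now on implied constants may also depend on $r$. The \emph{branch divisor} $B$ is the union of the prime divisors of $X$ which ramify. No condition is imposed at the boundary. We assume that $B$ is special, and say that the covering is \emph{branched in $\calZ$} if the components of $B$ belong to $\calZ$.

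The inertia group of a prime divisor of $Y$ is cyclic, say of order $e$. It has a canonical generator, which acts on the normal direction by $\exp(2\pi i/e)$. For a conjugacy class $\calC\neq\{1\}$ of $G$ we write $Z_\calC$ for the union of the components of $B$ over which this generator lies in $\calC$.

Let $Z$ be a special divisor and $\calC$ a transitive $G$-set. A \emph{labelling} of $Z$ by $\calC$ is a $G$-equivariant map from the set of components of $\pi^{-1}Z$ to $\calC$. For example, $Z_\calC$ is labelled by the conjugacy class $\calC$. Given a labelling and $g\in\calC$, we let $R_g$ be the part of $\pi^*Z$ with label $g$.

We choose the surface $S$ so general that its inverse image is irreducible, and let $\pi:T\to S$ be the induced covering of normal projective surfaces. On $T$ we use Mumford's intersection theory \cite{Mu1}, for which the Hodge index theorem holds and local intersection numbers are non-negative. We multiply the intersection form by $\kappa/|G|$, so that $\pi^*$ is an isometry. Define
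\[
u_g=\frac{|\calC|}{D_Z}R_g=\omega+v_g.
\]
By transitivity $u_g\cdot\omega=1$. Hence $v_g\in\omega^\perp$ and (\ref{hodge}) applies. The group $G$ acts by isometries and permutes the $v_g$.

By a \emph{lift} of a branch $b$ at $x\in S$ we mean a branch of $\pi^{-1}b$ at a point over $x$, taken with its multiplicity in $\pi^*b$. For $b\neq b'$ the local intersection numbers of the lifts of $b$ with the lifts of $b'$ add up to $\kappa$. Different lifts of the same branch may also meet.

\begin{lem}\label{local}
Let $b$ be a branch of $Z$ at $x\in S$. If at most one branch of $B$ other than $b$ passes through $x$, then $b$ has exactly one lift at each point over $x$. In any case, the local intersection numbers of the ordered pairs of different lifts of $b$ add up to at most $\kappa$.
\end{lem}

\begin{proof}
In the first case, by (a), (b) and purity, there are local coordinates in which $b$ is an axis and $\pi$ is unramified outside the two axes. Each local component of $T$ is then a quotient of a covering $(z,w)\mapsto(z^m,w^m)$. So the inverse image of $b$ in it is irreducible.

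For the second assertion we may assume that $x\notin\partial S$. Blow up $x$, with exceptional curve $E$, and normalize the covering. Near $E$ the branch curve, $E$, and the strict transform of $b$ have normal crossings. By the local description just given, the strict transforms of different lifts are disjoint, and the inverse image of $E$ is locally irreducible. The part $E_y$ of $\pi^*E$ over a point $y\in\pi^{-1}(x)$ is connected, so its support is irreducible.

We compute with unscaled intersection numbers. We have $E_y^2=-|G_y|$, where $G_y$ is the stabilizer of $y$. The strict transforms of the lifts at $y$ meet $E_y$ with multiplicities $a_i\geq0$ of sum $|G_y|$. By Mumford's definition, two different lifts have the local intersection number $a_ia_j/|G_y|$. These numbers add up to at most $|G_y|$. Summing over $y$ and scaling, we get the assertion.
\end{proof}

\begin{lem}\label{ineq}
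Let $Z$ be labelled by $\calC$ and let $g\in\calC$.

1. Let $\rho$ be the volume of the set of crossings of $R_g$ with itself which lie over $X\setminus B$. Then
\[
u_g^2\geq\frac{\rho/r-r\tau(Z,B)}{D_Z^2}-O(1/D_Z).
\]

2. Let $\calC'\neq\{1\}$ be a conjugacy class with $Z'=Z_{\calC'}\neq\emptyset$, and let $u'_h$ for $h\in\calC'$ be the classes attached to its labelling. If $hg\neq g$, then
\[
u_g\cdot u'_h\leq\frac{2r^2\tau(Z,B)}{D_ZD_{Z'}}.
\]
\end{lem}

\begin{proof}
By Lemma \ref{local}, the intersections between different lifts of one branch of $Z$, summed over all points and branches, amount to at most $\tau(Z,B)$. The intersections between lifts of different branches of $Z$ amount to $\cro(Z,Z)$. Of these at least $\rho/r$ come from lifts with equal labels. Thus
\[
\sum_{g'\neq g''}R_{g'}\cdot R_{g''}\leq\cro(Z,Z)-\rho/r+\tau(Z,B).
\]
We subtract this from $(\pi^*Z)^2=Z^2$ and use (\ref{adj}). This gives $|\calC|R_g^2\geq\rho/r-\tau(Z,B)-O(D_Z)$, and the first assertion follows.

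Let $R'_h$ be the part of $\pi^*Z'$ with label $h$. It is fixed pointwise by $h$. If $hg\neq g$, it therefore has no component in common with $R_g$. Suppose that a lift of $b$ with label $g$ meets a lift of $b'$ with label $h$ in a point $y$. Then $h$ fixes $y$ and carries the first lift to a different lift of $b$ at $y$. By Lemma \ref{local}, at least two branches of $B$ other than $b$ pass through $\pi(y)$. Hence the pairs with $b'\neq b$ contribute at most $\tau(Z,B)$ to $R_g\cdot R'_h$. As we have seen, so do the pairs with $b'=b$.
\end{proof}

In what follows we consider sequences of coverings and divisors. We omit the index from the notation and pass to subsequences freely.

\begin{lem}\label{positive}
Consider a sequence of coverings and labelled divisors for which $D_B$ is bounded and $D_Z\to\infty$. Then $u_g^2\geq\frac{1}{10}r^{-5}-o(1)$.
\end{lem}

\begin{proof}
We may assume that $B$ is fixed. Lemma \ref{angles} gives $\tau(Z,B)\leq\cro(Z,B)\ll D_Z$. By Lemma \ref{ineq} it suffices to show that $\rho\geq(\frac1{10}r^{-4}-o(1))D_Z^2$.

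Up to a null set, $X\setminus B$ is a disjoint union of embedded metric balls. Let $\Omega$ be one of them, viewed as a subset of $\D$. Its inverse image in $Y$ consists of at most $r$ sheets. If $H_\lambda$ lies over $Z$ and meets $\Omega$, then $H_\lambda\cap\Omega$ is connected, and by transitivity it has a lift with label $g$. We choose one, and assign $\lambda$ to the sheet containing it. This decomposes $\mu_Z$ into at most $r$ parts on the set of $\lambda$ for which $H_\lambda$ meets $\Omega$. By (\ref{equi}) we may assume that the parts converge to measures $f_j\mu$ with $f_j\geq0$ and $\sum_jf_j=1$.

Two branches which are assigned to the same sheet and cross in $\Omega$ give a crossing of $R_g$. By (\ref{kin}), the lower limit of the contribution of $\Omega$ to $\rho/D_Z^2$ is at least
\[
\int_\Omega\Big(\sum_j\iint_{\Sigma_x\times\Sigma_x}f_j(\lambda)f_j(\lambda')\sin^2\vartheta_1\,d\lambda\,d\lambda'\Big)\,\omega^n.
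\]
For almost every $x$ there is a $j$ with $\int_{\Sigma_x}f_j\geq1/r$. For fixed $\lambda$, the set of $\lambda'\in\Sigma_x$ with $\vartheta_1\leq1/(2r)$ has measure at most $1/(\pi r)$. Outside this set $\sin^2\vartheta_1\geq1/(5r^2)$. So the integrand is at least $\frac1r\cdot\frac1{2r}\cdot\frac1{5r^2}$. Summing over the balls, we obtain the lemma.
\end{proof}

\begin{prop}\label{key}
Let $\calZ$ be $r$-sparse. Consider a sequence of coverings branched in $\calZ$, together with finite unions $Z$ of members of $\calZ$, each labelled by a faithful transitive $G$-set $\calC$. If $D_Z\to\infty$ and $D_B\leq rD_Z$, then $D_B$ is bounded.
\end{prop}

\begin{proof}
Suppose that $D_B\to\infty$. We may assume that $G$ and $\calC$ are fixed, and that there is a fixed conjugacy class $\calC'\neq\{1\}$ for which $Z'=Z_{\calC'}$ satisfies $D_{Z'}\geq D_B/r$. Write $u'_h=\omega+v'_h$ for $h\in\calC'$. Both pairs $(Z,B)$ and $(Z',B)$ satisfy (\ref{sparse}). Lemma \ref{ineq} and (\ref{hodge}) give
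\begin{align*}
\|v_g\|^2,\;\|v'_h\|^2&\leq1+r^2\eta_r+o(1),\\
\langle v_g,v'_h\rangle&\geq1-2r^3\eta_r\qquad(hg\neq g).
\end{align*}
Put $\gamma=3(r^3\eta_r)^{1/2}$. Since the action is faithful, there are $g$ and $h$ with $hg\neq g$. Far out in the sequence we therefore have
\begin{equation}\label{long}
\|v_g\|\geq1-\gamma
\end{equation}
for one $g$, and hence for all. Moreover $\|v_g-v'_h\|\leq\gamma$ whenever $hg\neq g$. As $h$ fixes $v'_h$, it follows that
\[
\|v_{hg}-v_g\|\leq2\gamma\qquad\text{for all $g\in\calC$, $h\in\calC'$.}
\]

Let $N$ be the normal subgroup generated by $\calC'$. Each of its elements is a product of at most $r$ elements of $\calC'$. So $v_g$ differs by at most $2r\gamma$ from its average over the orbit $Ng$. This average is the vector attached to the induced labelling of $Z$ by $N\backslash\calC$. That labelling descends to the quotient of $Y$ by the kernel of the action of $G$ on $N\backslash\calC$, and the norms of its vectors do not change under descent.

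The branch divisor of the quotient is contained in $B$, so the hypotheses of the proposition still hold for it. If its branch divisor is unbounded, we repeat the argument. The set of labels becomes smaller each time. After at most $r$ steps we arrive at a sequence with bounded branch divisor. By (\ref{long}) its vectors $\bar v$ satisfy $\|\bar v\|\geq1-3r^2\gamma$. Thus
\[
(\omega+\bar v)^2\leq6r^2\gamma<0.06\,r^{-5},
\]
contradicting Lemma \ref{positive}.
\end{proof}

We now drop the assumption that $\Gamma$ is neat. We say that a set $\calZ$ of special prime divisors has \emph{property $H(r)$} if there is a finite subset $\calZ_0$ for which the following holds. In every covering of degree at most $r$ branched in $\calZ$, the inertia groups of all prime divisors lying over $\calZ\setminus\calZ_0$ together generate an abelian group.

\begin{prop}\label{crit}
If the inverse image of $\calZ$ in the quotient of $\D$ by some neat congruence subgroup of $\Gamma$ is $r$-sparse, then $\calZ$ has property $H(r)$.
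\end{prop}

\begin{proof}
The passage to a neat subgroup does not increase the degree of a covering. It is ramified along only finitely many divisors, and does not change the inertia groups over the others. So we may assume that $\Gamma$ is neat.

Suppose that the assertion is false. Then there is a sequence of coverings with a fixed group $G$ such that in the $k$-th one two inertia generators do not commute, although they lie over prime divisors $C$ with $D_C\geq k$. We may assume that for each conjugacy class $\calC\neq\{1\}$ the degree of $Z_\calC$ either is bounded or tends to infinity. In the second case we call $\calC$ large. We may also assume that the ordering of the classes by these degrees is constant.

Some large class does not commute elementwise with all large classes. Among the large classes with this property, let $\calC$ be one for which $Z=Z_\calC$ has the greatest degree. Divide the covering by the centralizer of $\calC$. The labelling of $Z$ descends to the quotient, and the new group acts faithfully on $\calC$. The new branch divisor $B$ is the union of the $Z_{\calC'}$ for the classes $\calC'$ which do not centralize $\calC$. One of these is large, so $D_B\to\infty$. By the choice of $\calC$, each of them eventually has degree at most $D_Z$, so $D_B\leq rD_Z$. This contradicts Proposition \ref{key}.
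\end{proof}

\begin{thm}\label{all}
There is an absolute constant $C$ such that for $r\geq2$ and $nd\geq C\log r$ the set of all special prime divisors of $X$ has property $H(r)$.
\end{thm}

\begin{proof}
Choose $C$ so that $12r^{1-cC}<\eta_r$ for all $r\geq2$. Then apply Propositions \ref{triple} and \ref{crit}.
\end{proof}

\begin{cor}\label{finite}
Suppose that $\calZ$ has property $H(r)$.

1. There are finitely many coverings $Y_1,\dots,Y_m$ of $X$ such that every covering of degree at most $r$ branched in $\calZ$ is an abelian covering of some $Y_i$. Only finitely many of them have a group without non-trivial abelian normal subgroups.

2. Suppose that $r\geq|\PSl_2(\F_{19})|=3420$. Then only finitely many non-constant $j\in\C(X)$ are invariants of elliptic curves over $\C(X)$ with good reduction at all prime divisors of $X$ outside $\calZ$.
\end{cor}

\begin{proof}
The inertia groups over $\calZ\setminus\calZ_0$ generate an abelian normal subgroup $A$. The quotient $Y/A$ is unramified over the complement of $\calZ_0$ in the smooth locus of $X$. The fundamental group of this variety is finitely generated. This proves the first assertion.

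The group $\Gamma$ is an irreducible lattice of real rank two, so it has finite abelianization. Hence $X$ has no dominant rational map to a curve of positive genus. The maximal subgroups of $\PSl_2(\F_{19})$ are the Borel subgroups, the normalizers of the two kinds of tori, and the subgroups $A_5$. The corresponding quotients of the modular curve $X(19)$ all have positive genus.

Therefore the $19$-division points of an elliptic curve as in the second assertion define a covering $Y$ with group $\PSl_2(\F_{19})$, branched in $\calZ$. There are finitely many such $Y$. The function $j$ is determined by a dominant rational map from $Y$ to $X(19)$. By the theorem of de Franchis there are finitely many of these.
\end{proof}

\section{Coverings of Hilbert modular surfaces}\label{sec4}

Let $K$ be a real quadratic field with ring of integers $\calO$, different $\frakd$ and discriminant $\Delta_K$. The lattice $L=\Z^2\oplus\frakd^{-1}$ with the integral quadratic form $Q(a,b,\xi)=\Delta_K(ab-\norm(\xi))$ has signature $(2,2)$. Its spin group is $\Sl_2(K)$, and $\D=\H\times\H$. Let $X$ be the Hilbert modular surface of a congruence subgroup $\Gamma$ of $\Sl_2(\calO)$.

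The special prime divisors of $X$ are the components of the Hirzebruch--Zagier divisors \cite{HZ,Ge}. The \emph{discriminant} of such a curve is the value $N=Q(\lambda)$ at a primitive vector $\lambda\in L$ defining it.

We call a set $I$ of positive integers \emph{thin} if there is a $\delta>0$ such that
\[
\#\{N\in I;\;N\leq x\}\ll x(\log x)^{-\delta}.
\]
The primes form a thin set. The discriminant of a non-compact curve is a norm from $K$, so every inert prime divides it to an even power. By Landau's theorem these numbers form a thin set, with $\delta=1/2$. A finite union of thin sets is thin.

For the next two statements we take $\Gamma$ neat. We write $\nu(m)$ for the number of prime divisors of $m$, and $A$ denotes a suitable constant.

\begin{lem}\label{siegel}
1. A special prime divisor $C$ of discriminant $N$ has $D_C\gg N(\log\log3N)^{-A}$. The sum of $D_C$ over all such $C$ is $\ll N(\log\log3N)^A$.

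2. Let $M$ be a positive definite binary lattice of discriminant $-\Delta$ and content $e$. Let $\chi$ be the character of $\Q(\sqrt{-\Delta\Delta_K})$. The number of $\Gamma$-orbits of primitive embeddings of $M$ into $L$ is
\[
\ll\sqrt\Delta\;2^{\nu(e)}L(1,\chi)(\log\log3\Delta)^A.
\]
\end{lem}

\begin{proof}
We use Siegel's formula \cite{Si}. Up to bounded factors it expresses the total volume as $N$ times the product of the local densities of primitive representations. Likewise it bounds the number of embeddings by $\sqrt\Delta$ times such a product. For $\Sl_2(\calO)$ exact formulas can be found in \cite{HZ,Ge}.

Let $q$ be a prime not dividing $2\Delta_K$ or the level. The densities at $q$ are found by counting modulo $q$. For $N$ they are $1+O(q^{-2})$ if $q\nmid N$, and $1+O(q^{-1})$ if $q\mid N$. For $M$ they are
\[
(1-\chi(q)/q)^{-1}(1+O(q^{-2})),\qquad1+O(q^{-1}),\qquad\text{at most $2+O(q^{-1})$},
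\]
according as the form has rank $2$, $1$ or $0$ modulo $q$.

At each of the remaining primes, the primitive vectors or pairs form a compact set on which the Gram map is a submersion. So the densities are bounded. In the case of vectors, each orbit of the closure of $\Gamma$ also has density bounded from below. By strong approximation for $\Spin(V)$ and for the stabilizer of a vector, the $\Gamma$-orbits of vectors correspond to the adelic orbits. This gives the lower bound for a single curve. Finally we use $\prod_{q\mid m}(1+1/q)\ll\log\log3m$.
\end{proof}

\begin{prop}\label{thin}
Let $I$ be thin, and let $Z$ and $B$ be special divisors whose components have discriminants in $I$. If $D_B\to\infty$ and $D_B\leq rD_Z$, then $\tau(Z,B)=o(D_ZD_B)$.
\end{prop}

\begin{proof}
Put $\ell=\log D_Z$ and $f_0=\ell^{\delta/44}$. We write $\lesssim$ for an inequality which holds up to a constant times a power of $\log\ell$. By Lemma \ref{siegel} all discriminants that occur are $\ll D_Z^2$. The sum of the different discriminants occurring in $Z$ is $\lesssim D_Z$, and similarly for $B$.

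The components of $Z$ of discriminant at most $D_Z^{1/2}\ell^{\delta/4}$ have total degree $o(D_Z)$, because $I$ is thin. The components of $B$ of discriminant at most $D_B^{1/2}$ have total degree $o(D_B)$. By Lemma \ref{angles} we may ignore the crossings $(x,b,b')$ for which $b$ lies on one of the former or $b'$ on one of the latter. So we fix discriminants $N_1$ for $b$ and $N_2$ for $b'$ and may assume that $P=\sqrt{N_1N_2}$ satisfies
\begin{equation}\label{large}
P^2\gg D_B\ell^{\delta/4},\qquad P\geq D_Z^{1/4}.
\end{equation}
It suffices to show that the number of such crossings counted by $\tau(Z,B)$ is $\lesssim P^2f_0^{-1/2}$.

A crossing is given by primitive vectors $\lambda_1,\lambda_2$ of norms $N_1,N_2$, with inner product $t$ satisfying $|t|<2P$. The primitive binary sublattice $M$ containing them has a basis $\lambda_1$, $(a\lambda_1+\lambda_2)/f$ with $0\leq a<f$ and $(a,f)=1$. Its integrality gives
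\begin{equation}\label{cong}
2N_1a+t\equiv0\pmod f,\qquad N_1a^2+ta+N_2\equiv0\pmod{f^2}.
\end{equation}
We have $\Delta=(4P^2-t^2)/f^2$, and the content of $M$ divides $(N_1,t)$. Put $w(t)=2^{\nu((N_1,t))}$. By Lemma \ref{siegel} the number of crossings with given $(f,a,t)$ is
\begin{equation}\label{mass}
\lesssim\frac Pf\,w(t)L(1,\chi).
\end{equation}

{\it Very large $f$.} For given $t$ there are $O(P^\eps)$ values of $f$. For given $t$ and $f$ there are at most $(2N_1,f)$ values of $a$, and if there is one, then $(2N_1,f)$ divides $t$. So there are $O(P^{1+\eps})$ triples $(f,a,t)$ altogether. Those with $f>P^{1/3}$ account for $O(P^{5/3+\eps})$ crossings, which is admissible. We also see that a single $t$ accounts for $O(P^{1+\eps})$ crossings.

{\it Exceptional characters.} All but $O(P^{1/2})$ of the primitive characters of conductor $O(P^2)$ satisfy $L(1,\chi)\ll\log\log P$ (\cite{GS} Proposition 2.2). A given $\chi$ determines the square-free part of $4P^2-t^2$. It therefore belongs to $O(P^\eps)$ values of $t$. So the exceptional characters account for $O(P^{3/2+\eps})$ crossings, and we may drop the factor $L(1,\chi)$ from (\ref{mass}).

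{\it The range $f_0<f\leq P^{1/3}$.} For given $f$ and $a$, the second congruence in (\ref{cong}) determines $t$ modulo $f^2$. We write $w(t)$ as the number of square-free common divisors of $N_1$ and $t$. We find that its sum over this residue class is $\lesssim2^{\nu(f)}P/f^2$. The contribution of this range is therefore
\[
\lesssim P^2\sum_{f>f_0}2^{\nu(f)}f^{-2}\ll P^2f_0^{-1/2}.
\]

{\it The range $f\leq f_0$.} Only here do we use the third branch. Let $\calT$ be the set of $t$ which come from a crossing with $f\leq f_0$ lying on a third branch of $B$. If that branch has discriminant $N_3$, there are non-zero integers $y_1,y_2$ with
\[
N_1y_1^2+ty_1y_2+N_2y_2^2=f^2N_3.
\]
Apart from $O(Pf_0^{-4})$ values of $t$ we have $4P^2-t^2\geq P^2f_0^{-4}$. In that case $|y_i|\leq2f_0^3\sqrt{N_3/N_i}$. So for each $N_3$ there are $O(f_0^7N_3/P)$ triples $(f,y_1,y_2)$, and each of them determines $t$. Summing over $N_3$ and using (\ref{large}), we obtain
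\[
|\calT|\lesssim Pf_0^{-4}+f_0^7D_B/P\ll Pf_0^{-4}.
\]
Expanding in divisors as before gives $\sum_{|t|<2P}w(t)^2\lesssim P$. By (\ref{mass}) and the Cauchy--Schwarz inequality, the contribution of this range is
\[
\lesssim f_0P\sum_{t\in\calT}w(t)\lesssim f_0P\,(P|\calT|)^{1/2}\lesssim P^2f_0^{-1}.\qedhere
\]
\end{proof}

\begin{thm}\label{hilbert}
Let $X$ be a Hilbert modular surface for any congruence subgroup. Let $\calZ$ be the set of Hirzebruch--Zagier curves with discriminants in a thin set, or a subset of it, for instance the set of all non-compact ones. For every $r$ there is an $N_0$ with the following properties.

1. In every covering of degree at most $r$ branched in $\calZ$, the inertia groups over the curves of discriminant greater than $N_0$ generate an abelian normal subgroup. In particular both assertions of Corollary \ref{finite} hold for $\calZ$.

2. If such a covering is branched only along curves of discriminant greater than $N_0$, then it is an abelian covering of the Hilbert modular surface of a congruence subgroup.
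\end{thm}

\begin{proof}
By Proposition \ref{thin}, the inverse image of $\calZ$ at neat level is $r$-sparse for every $r$. So the first assertion follows from Proposition \ref{crit}.

In the situation of the second assertion, the quotient by the abelian normal subgroup is unramified along every curve. By purity its pull-back to $\H\times\H$ is unramified. It therefore corresponds to a subgroup of finite index in $\Gamma$. This is a congruence subgroup by \cite{Se}.
\end{proof}

Neither the abelian subgroup nor the exceptional curves can be omitted. For the former this is shown by the roots of Borcherds products, as explained in the introduction.

For the latter take $K=\Q(\sqrt5)$. Gundlach's product of the ten even theta constants is a multiple of the Borcherds product $\Psi_1$ of \cite{BB}, whose divisor is the modular curve $T(1)$. The complement of $T(1)$ parametrizes Jacobians of curves of genus two. On the surface of level two, a suitable cross ratio $u$ of their Weierstrass points is non-constant, and both $u$ and $1-u$ are units outside $T(1)$. Thus
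\[
y^2=x(x-1)(x-u)
\]
has good reduction outside $T(1)$. By the Koecher principle its $j$-invariant has a pole along a component of $T(1)$. For all large primes $q$ its $q$-division points give a covering with group $\PSl_2(\F_q)$ which is branched there. Translating such a covering by elements of $\Sl_2(K)$ and taking Galois closures, we find non-commuting inertia groups over modular curves of arbitrarily large discriminant. Hence $N_0$ must grow with $r$.

\end{document}
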